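\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ps}{\mathcal{P}_{\ast}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\dist}{dist}
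\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Hyperfunctions with values in any locally complete space]
{Hyperfunctions and microfunctions with values in an arbitrary locally complete space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Fourier hyperfunctions, hyperfunctions and microfunctions in any number of variables with
values in an arbitrary locally complete locally convex space $E$. Earlier theories need splitting
conditions on $E$, and a flabby theory is known to be impossible for many classical spaces. We prove that
for every $E$ there is a unique soft sheaf whose sections with compact support are the $E$-valued analytic
functionals, and that over $\R^d$ it is Sato's local cohomology sheaf. The associated sheaf of
microfunctions is supple. The edge of the wedge theorem holds, and scalar theorems on regularity and
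propagation of analytic singularities carry over. We also characterise the partial differential operators
with constant coefficients which are surjective on $E$-valued hyperfunctions for all $E$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a theory of hyperfunctions, Fourier hyperfunctions and microfunctions
in $d\geq1$ variables with values in \emph{every} locally complete complex locally convex space $E$.
We impose no metrisability, no linear topological invariant and no solvability condition on $E$.
In particular, $E$ may be a space of real analytic functions, of test functions or of distributions with
compact support.

Hyperfunctions are due to Sato \cite{Sato}. Kawai \cite{Kawai} constructed the Fourier hyperfunctions,
a flabby sheaf on the radial compactification $\D$ of $\R^d$. Schwartz \cite{Sch} had obtained
distributions with values in general locally convex spaces, but his definition has no direct analogue here,
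because hyperfunctions on an open subset of $\R^d$ carry no natural Hausdorff topology.
Hyperfunctions with values in Fr\'echet spaces were treated by Ion and Kawai \cite{IK}, and Fourier
hyperfunctions with values in Hilbert and Fr\'echet spaces by Ito and Nagamachi \cite{IN} and
Junker \cite{J}. Ito \cite{Ito1,Ito2} proposed a theory for general $E$. It depends on a decomposition of
$E$-valued analytic functionals which he did not prove, see \cite[Remark 6.3]{DL} and
\cite[Remark 5.3]{Kr}. In one variable, Okada \cite{Ok} studied vector-valued bounded hyperfunctions
through their defining functions.

Doma\'nski and Langenbruch \cite{DL} asked for a flabby sheaf on $\R^d$ whose sections with support in a
compact set $K$ are the elements of $L(\A(K),E)$, where $\A(K)$ is the space of real analytic germs.
They obtained such a sheaf when the $E$-valued Laplace equation is solvable on all open subsets of
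$\R^{d+1}$. For an ultrabornological PLS-space $E$ they proved that it exists only if $E$ has the property
$(PA)$. This excludes real analytic functions and distributions with compact support.
Kruse \cite{Kr} proved the corresponding results for Fourier hyperfunctions in one variable, with $\A(K)$
replaced by the space $\Ps(K)$ of rapidly decreasing germs. He assumes that $E$ is strictly admissible,
i.e.\ that certain $E$-valued Cauchy--Riemann equations are solvable, and he leaves several variables open
\cite[Problem 5.14]{Kr}. These results have been read as the limits of vector-valued hyperfunction theory.

We show that they are limits for flabbiness only. Distributions do not form a flabby sheaf either; they
form a soft one, and this is what allows one to localise. For every $E$ and every $d$ we prove the following.
\begin{enumerate}
\item There is a unique soft sheaf $\mathcal{R}^E$ on $\D$ whose sections with support in $K$ are the
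elements of $L(\Ps(K),E)$ (Theorem \ref{thm:soft}). Thus the flabby sheaves of \cite{DL,J,Kawai,Kr} are
instances of one sheaf which always exists.
\item Its restriction $\mathcal{B}^E$ to $\R^d$ is Sato's sheaf $\mathscr{H}^d_{\R^d}(\mathcal{O}^E)$.
The local cohomology of $\mathcal{O}^E$ along $\R^d$ vanishes outside the degrees $d$ and $d+1$
(Theorem \ref{thm:sato}).
\item The $E$-valued microfunctions form a fine and supple sheaf (Theorem \ref{thm:micro}). Every section of
$\mathcal{R}^E$ is locally a sum of boundary values, and the edge of the wedge theorem holds
(Theorem \ref{thm:bv}). Scalar theorems on microlocal regularity and propagation hold for $E$-valued
solutions (Theorem \ref{thm:transfer}).
\item Every nonzero operator $P(D)$ with constant coefficients is solvable on relatively compact sets.
It is surjective on $\mathcal{B}^E(\Omega)$ for all $E$ if and only if it has fundamental solutions with
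large holes in their supports (Theorem \ref{thm:pde}).
\end{enumerate}
Softness and suppleness cannot be replaced by flabbiness for general $E$ (Remark \ref{rem:sharp}).
We do not characterise the spaces for which these sheaves are flabby.

The constructions in \cite{DL,Kr} solve a Laplace or Cauchy--Riemann equation on a non-compact set, and this
is where the conditions on $E$ enter. We use an exact inversion formula in phase space instead. A functional
is cut there by characteristic functions. The error of the cut is a real analytic function, which is then
cut in the ordinary way. All these operations are linear integral operators, so they work for every $E$.
The scalar tools are classical. The transformation goes back to Bros and Iagolnitzer \cite{BI}, see
\cite{Sj} and \cite[Section 9.6]{H1}. Decompositions of $\delta$ into curved waves are used to localise in
\cite{SKK,Kan,Kat}, and suppleness is due to Bengel and Schapira \cite{BS}. The closest earlier result on
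linear decomposition is due to Langenbruch \cite{L11}, who found continuous linear decomposition operators
for real analytic functions on intervals.

Section \ref{sect:not} fixes the notation, and Section \ref{sect:fbi} contains the estimates for the
transformation. We construct $\mathcal{R}^E$ in Section \ref{sect:dual} and microlocalise it in
Section \ref{sect:micro}. Section \ref{sect:coh} identifies Sato's sheaf. Section \ref{sect:pde} treats
differential equations and closes with some open problems.

\section{Notation and Preliminaries}\label{sect:not}

Throughout, $E$ is a locally complete locally convex Hausdorff space over $\C$. So every bounded set lies in
a closed disk $B$ whose span $E_B$ is a Banach space. Sequentially complete spaces are locally complete.
We write $L(F,E)$ for the continuous linear maps from $F$ to $E$, and $E'$ for the dual.

For an $E$-valued function $g$ and a positive function $w$, we write $g=O(w)$ if $g/w$ has bounded range.
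By Mackey's theorem it suffices to check this for all $e'\circ g$ with $e'\in E'$. We therefore apply scalar
estimates to $E$-valued functions without comment. The constants may depend on $e'$, but the weights and the
sets on which the estimates hold may not.

We call $g$ \emph{measurable} if it is strongly measurable with values in some $E_B$. If in addition
$g=O(w)$ with $w$ integrable, then $\int g$ exists as a Bochner integral in a possibly larger $E_B$.
Identities between such integrals are checked after applying $e'$. Weakly holomorphic $E$-valued functions
are holomorphic, see \cite{Kr2}. If a holomorphic $f$ is $O(w)$ with $w$ locally bounded, then by Cauchy's
inequalities it is holomorphic with values in some $E_B$, hence measurable.

Let $\langle x\rangle:=(1+|x|^2)^{1/2}$, $z^2:=\sum_jz_j^2$ and $\Sp:=S^{d-1}$. The map
$x\mapsto x/\langle x\rangle$ identifies $\R^d$ with the open unit ball, and $\D$ corresponds to the closed
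ball, with its metric. Since this map is Lipschitz, the finite parts of two disjoint compact subsets of $\D$
have positive Euclidean distance. In integrals and Euclidean distances, a subset of $\D$ stands for its finite
part. $U\Subset\Omega$ means that the closure of $U$ in $\D$ lies in $\Omega$.

For open $U\subset\D$ and $0<\eta\leq1$ let $U_\eta:=(U\cap\R^d)+i\{y\in\R^d:|y|<\eta\}$. Let
$\mathcal{O}_\eta(U)$ be the Banach space of holomorphic functions $\varphi$ on $U_\eta$ with
\[
\|\varphi\|_{U,\eta}:=\sup_{z\in U_\eta}|\varphi(z)|e^{\eta|\re z|}<\infty .
\]
For compact $K\subset\D$ the space $\Ps(K)$ is the inductive limit of the $\mathcal{O}_\eta(U)$ over $\eta$
and $U\supset K$. So an element of $L(\Ps(K),E)$ is a compatible family of bounded linear maps
$\mathcal{O}_\eta(U)\to E$. We have $\Ps(K)=\A(K)$ if $K\subset\R^d$. The space $\Ps:=\Ps(\D)$ is a
DFS-space, and the Fourier transformation is an automorphism of it \cite{Kawai}.

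For open $\Omega\subset\D$, let $\widetilde{\A}^E(\Omega)$ consist of the functions
$f\colon\Omega\cap\R^d\to E$ with the following property. For every open $U\Subset\Omega$ there is $\eta$
such that $f$ extends holomorphically to $U_\eta$, with $f=O(e^{\varepsilon|\re z|})$ there for all
$\varepsilon>0$. These spaces form a sheaf. A measurable $g\colon\R^d\to E$ with $g=O(e^{\varepsilon|x|})$ for
all $\varepsilon>0$ defines $[g]\in L(\Ps,E)$ by $\langle[g],\varphi\rangle:=\int g\varphi$.

A sheaf is \emph{soft} if sections over closed sets extend to global sections. On $\D$, flabby sheaves are
soft. We use the following standard property of a soft sheaf on $\D$, cf.\ \cite[II.3.6]{God}. If $u$ is a
section near a compact set $K$, and $K\cap\supp u$ is covered by open sets $U_1,\dots,U_n$, then there are
global sections $u_j$ with
\begin{equation}\label{eq:softdec}
\supp u_j\subset U_j\qquad\text{and}\qquad u=u_1+\dots+u_n\ \text{ near }K.
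\end{equation}
A sheaf is \emph{supple} \cite{BS} if every section over an open set $W$ with support in $Z_1\cup Z_2$,
where $Z_1,Z_2$ are closed in $W$, is a sum of sections with supports in $Z_1$ and $Z_2$.

\begin{prop}\label{prop:unique}
Let $\mathcal{F}_1,\mathcal{F}_2$ be sheaves of vector spaces on $\D$ or on $\R^d$ in which every germ is
the germ of a compactly supported section. Then every linear isomorphism
$\Gamma_c(\mathcal{F}_1)\to\Gamma_c(\mathcal{F}_2)$ which preserves supports is induced by an isomorphism of
sheaves.
\end{prop}
\begin{proof}
The presheaf $\Omega\mapsto\Gamma_c(\mathcal{F}_j)/\{u:\Omega\cap\supp u=\varnothing\}$ embeds into
$\mathcal{F}_j$ and has the same stalks. So $\mathcal{F}_j$ is its associated sheaf, and the two presheaves
are isomorphic.
\end{proof}

\section{FBI transformation and inversion}\label{sect:fbi}

For $\xi\in\R^d$ we always write $\lambda:=\langle\xi\rangle$. For $z\in\C^d$ let
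\begin{align*}
a_\xi(z)&:=(4\lambda/\pi)^{d/2}\,e^{i\xi\cdot z-2\lambda z^2},\\
b_\xi(z)&:=(2\pi)^{-d}\,(1+2i\xi\cdot z/\lambda)\,e^{i\xi\cdot z-2\lambda z^2},\\
w_\xi(z)&:=(2\pi)^{-d}\,(1+i\xi\cdot z/\lambda)\,e^{i\xi\cdot z-\lambda z^2}.
\end{align*}
Completing the square gives $a_\xi*b_\xi=w_\xi$. Let $k_\xi$ be any of the three kernels.
Then $k_\xi(-z)=k_{-\xi}(z)$, and for $s,t\in\R^d$ with $|t|\leq1$
\begin{equation}\label{eq:k}
|k_\xi(s+it)|\leq C\lambda^{d/2}
\exp\bigl(-\xi\cdot t+2\lambda|t|^2-\tfrac12\lambda|s|^2-2|s|\bigr).
\end{equation}
In particular, for $0<r\leq1$,
\begin{align}
|k_\xi(s+it)|&\leq C\lambda^{d/2}e^{3\lambda|t|-2|s|},\label{eq:near}\\
|k_\xi(s+it)|&\leq C\lambda^{d/2}e^{-\lambda r^2/4-2|s|}
\qquad\text{if }|s|\geq r,\ |t|\leq r^2/12.\label{eq:far}
\end{align}
For $x\in\R^d$ this yields
\begin{align}
\|k_\xi(x-\cdot)\|_{U,\theta}&\leq C\lambda^{d/2}e^{\theta|x|+3\theta\lambda},\label{eq:normnear}\\
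\|k_\xi(x-\cdot)\|_{U,\theta}&\leq C\lambda^{d/2}e^{\theta|x|-\lambda r^2/4}
\qquad\text{if }\dist(x,U)\geq r,\ \theta\leq r^2/12.\label{eq:normfar}
\end{align}

\begin{lem}\label{lem:decay}
Let $|\sigma|\leq1$ and let $u\colon\R^d\to\C$ be measurable with $|u(s)|\leq e^{\sigma|s|}$.
\begin{enumerate}
\item[a)] $|(k_\xi*u)(x)|\leq C\lambda^{d/2}e^{\sigma|x|}$ for all $x,\xi\in\R^d$.
\item[b)] Let $0<r\leq1$ and $0<\tau\leq r^2/48$. Suppose that $u$ extends holomorphically to a
neighbourhood of $\{z:|\re z-x|\leq r,\ |\im z|\leq\tau\}$, with $|u(z)|\leq e^{\sigma|\re z|}$ on this set.
Then $|(k_\xi*u)(x)|\leq C\lambda^{d/2}e^{\sigma|x|-\tau\lambda/2}$.
\end{enumerate}
The constant $C$ depends only on $d$.
\end{lem}
\begin{proof}
Part a) follows from \eqref{eq:near} and $e^{\sigma|s|}\leq e^{\sigma|x|+|x-s|}$.

For b) choose a smooth $\chi$ with $0\leq\chi\leq1$ and $|\nabla\chi|\leq3/r$ which equals $1$ for
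$|s-x|\leq r/2$ and has support in $|s-x|<r$. By Stokes' theorem we may integrate $k_\xi(x-z)u(z)$ over the
chain $z=s-i\tau\chi(s)\xi/\lambda$, whose Jacobian is bounded by $2$. For $|s-x|\leq r/2$ we use
\eqref{eq:k} with $t=\tau\xi/\lambda$, where
\[
-\xi\cdot t+2\lambda|t|^2\leq\tau-\tau\lambda+2\tau^2\lambda\leq1-\tau\lambda/2 .
\]
For $|s-x|\geq r/2$ we use \eqref{eq:far} with $r/2$ in place of $r$, and $r^2/16\geq\tau/2$.
\end{proof}

The next lemma is the classical decomposition of $\delta$, cf.\ \cite{Sj,H1}. We include a short proof.

\begin{lem}\label{lem:delta}
\begin{enumerate}
\item[a)] $\int w_\xi(s)\dd\xi=0$ for $s\in\R^d\setminus\{0\}$.
\item[b)] If $u$ is measurable, $|u(s)|\leq Ce^{|s|}$, and $u$ is smooth near $x$, then
$\int(w_\xi*u)(x)\dd\xi=u(x)$.
\end{enumerate}
Both integrals converge absolutely.
\end{lem}
\begin{proof}
Fix $\zeta\in\R^d$ and let $g(\xi):=(\xi-\zeta)/(2\sqrt\lambda)$. The Fourier transform of $w_\xi$ is
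\[
\widehat{w}_\xi(\zeta)=(4\pi\lambda)^{-d/2}\Bigl(1+\frac{\xi\cdot(\zeta-\xi)}{2\lambda^2}\Bigr)
e^{-|\zeta-\xi|^2/(4\lambda)}=\pi^{-d/2}e^{-|g(\xi)|^2}\det g'(\xi).
\]
As $\lambda\leq\langle\zeta\rangle+|\xi-\zeta|$, we have
$\int|\widehat{w}_\xi(\zeta)|\dd\xi\leq C\langle\zeta\rangle^{d+1}$. The map $g$ is proper and
$g(\xi)\cdot\xi>0$ for $|\xi|>|\zeta|$, so it has degree $1$. Hence $\int\widehat{w}_\xi(\zeta)\dd\xi=1$.
Fourier inversion and Fubini's theorem now give b) for $u\in\mathcal{C}_c^\infty(\R^d)$.

Taking $x=0\notin\supp u$ and using \eqref{eq:far}, we obtain a). By a), \eqref{eq:far} and Fubini's theorem,
the integral in b) is zero if $u$ vanishes near $x$. A general $u$ is the sum of such a function and a test
function.
\end{proof}

\begin{defn}
Let $\mathcal{G}(E)$ be the space of measurable $F\colon\R^d\times\R^d\to E$ with
$F=O(e^{\varepsilon(|x|+|\xi|)})$ for all $\varepsilon>0$. For $N\subset\D\times\Sp$ let $\widehat N$ be the
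set of $(x,\xi)\in\R^d\times(\R^d\setminus\{0\})$ with $(x,\xi/|\xi|)\in N$. We call $F\in\mathcal{G}(E)$
\emph{small} at $p\in\D\times\Sp$ if there are a neighbourhood $N$ of $p$ and $\delta>0$ such that
\begin{equation}\label{eq:small}
F=O(e^{\varepsilon|x|-\delta|\xi|})\quad\text{on }\widehat N\text{ for all }\varepsilon>0 .
\end{equation}
The closed set of points at which $F$ is not small is denoted by $\Sigma(F)$.
\end{defn}

If $N$ is compact and disjoint from $\Sigma(F)$, then \eqref{eq:small} holds for some $\delta>0$.
For $T\in L(\Ps,E)$, $F\in\mathcal{G}(E)$ and $\varphi\in\Ps$ we set
\[
\V T(x,\xi):=\langle T,a_\xi(x-\cdot)\rangle,\qquad
\langle\Sy F,\varphi\rangle:=\iint F(x,\xi)\,(b_{-\xi}*\varphi)(x)\dd x\dd\xi .
\]
The map $(x,\xi)\mapsto a_\xi(x-\cdot)$ is continuous into $\mathcal{O}_1(\D)$, so $\V T$ is measurable.
By \eqref{eq:normnear} we have $\V T\in\mathcal{G}(E)$. By Lemma \ref{lem:decay} b), for every $\eta$ there is
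$c>0$ with $|(b_{-\xi}*\varphi)(x)|\leq C\|\varphi\|_{\D,\eta}e^{-c(|x|+|\xi|)}$. Hence $\Sy F\in L(\Ps,E)$.

\begin{thm}\label{thm:fbi}
\begin{enumerate}
\item[a)] Let $K\subset\D$ be compact, $U\supset K$ open, $\varphi\in\mathcal{O}_\eta(U)$ and
$T\in L(\Ps(K),E)$. Then
\begin{equation}\label{eq:inv}
\langle T,\varphi\rangle=\iint\langle T,a_\xi(x-\cdot)\rangle\,(b_{-\xi}*1_U\varphi)(x)\dd x\dd\xi .
\end{equation}
In particular, $\Sy\V=\id$ on $L(\Ps,E)$, and the restriction $L(\Ps(K),E)\to L(\Ps,E)$ is injective.
\item[b)] $\Sigma(\V\Sy F)\subset\Sigma(F)$ for every $F\in\mathcal{G}(E)$.
\end{enumerate}
\end{thm}
\begin{proof}
a) Choose open sets with $K\subset U''\Subset U'\Subset U$. By Lemma \ref{lem:decay} there is $c>0$ with
\begin{equation}\label{eq:B}
|(b_{-\xi}*1_U\varphi)(x)|\leq C\|\varphi\|_{U,\eta}\,e^{-\eta|x|}\cdot
\begin{cases}e^{-c\lambda},&x\in U',\\ \lambda^{d/2},&x\in\R^d.\end{cases}
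\end{equation}
We combine this with \eqref{eq:normnear} for $x\in U'$ and with \eqref{eq:normfar} for $x\notin U'$.
For small $\theta$ it follows that
\[
\iint a_\xi(x-\cdot)\,(b_{-\xi}*1_U\varphi)(x)\dd x\dd\xi
\]
converges as a Bochner integral in $\mathcal{O}_\theta(U'')$. Its value at a real point $y\in U''$ is
$\int(w_{-\xi}*1_U\varphi)(y)\dd\xi=\varphi(y)$ by Lemma \ref{lem:delta}. So the integral equals $\varphi$,
and we apply $T$. The right-hand side of \eqref{eq:inv} involves only the restriction of $T$ to $\Ps$, which
gives the injectivity.

b) We have $\V\Sy F(x,\xi)=\iint F(x',\xi')\,\kappa\dd x'\dd\xi'$ with $\kappa:=(a_\xi*b_{\xi'})(x-x')$.
Let $\lambda':=\langle\xi'\rangle$, $\Lambda:=\lambda+\lambda'$ and $X:=x-x'$. Evaluating the Gaussian
integral and using $2\lambda\lambda'/\Lambda\geq\min(\lambda,\lambda')\geq1$, we get
\begin{align*}
|\kappa|&\leq C(1+|X|)\exp\Bigl(-\frac{2\lambda\lambda'}{\Lambda}|X|^2-\frac{|\xi-\xi'|^2}{8\Lambda}\Bigr)\\
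&\leq C\exp\Bigl(-2|X|-\frac{\min(\lambda,\lambda')}{2}|X|^2-\frac{|\xi-\xi'|^2}{8\Lambda}\Bigr).
\end{align*}
Let \eqref{eq:small} hold for an open neighbourhood $N$ of $p$, and let $N'\subset N$ be a compact
neighbourhood of $p$. There is $0<r<1/2$ such that for $(x,\xi)\in\widehat{N'}$ the set
\[
Q:=\{(x',\xi'):|x'-x|\leq r,\ |\xi'-\xi|\leq r|\xi|\}
\]
lies in $\widehat N$. Let $|\xi|\geq1$. The integral over $Q$ is
$O(|\xi|^de^{\varepsilon|x|-\delta|\xi|/2})$ for all $\varepsilon>0$.

Outside $Q$ there are two cases. If $|\xi-\xi'|>r|\xi|$, then $\Lambda\leq(1+4/r)|\xi-\xi'|$. Otherwise
$|X|>r$ and $\min(\lambda,\lambda')\geq\Lambda/3$. In both cases $|\kappa|\leq Ce^{-2|X|-c\Lambda}$ with
$c=c(r)>0$. Since $F\in\mathcal{G}(E)$, the integral over the complement of $Q$ is
$O(e^{\varepsilon|x|-c\lambda})$ for all $\varepsilon>0$.

For $|\xi|\leq1$ the required estimate holds because $\V\Sy F\in\mathcal{G}(E)$. So $\V\Sy F$ is small at $p$.
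\end{proof}

From now on we regard $L(\Ps(K),E)$ as a subspace of $L(\Ps,E)$, and say that its elements are
\emph{carried by} $K$.

\section{Duality method}\label{sect:dual}

We first find a local criterion for a functional to be carried by a compact set. Then we glue functionals.

\begin{defn}
The \emph{wave front set} of $T\in L(\Ps,E)$ is $\WF(T):=\Sigma(\V T)$. We call $T$ \emph{regular over} an
open set $\Omega\subset\D$ if $\WF(T)$ does not meet $\Omega\times\Sp$. In this case its
\emph{analytic part} on $\Omega$ is
\begin{equation}\label{eq:fT}
f_T(z):=\iint\V T(x,\xi)\,b_\xi(z-x)\dd x\dd\xi .
\end{equation}
\end{defn}

To see that this makes sense, let $U\Subset U'\Subset\Omega$ be open. For $x\in U'$ we use \eqref{eq:small}
and \eqref{eq:near}. For $x\notin U'$ we use $\V T\in\mathcal{G}(E)$ and \eqref{eq:far}. It follows that there
is $\eta$ such that for $z\in U_\eta$ the integrand of \eqref{eq:fT} is
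$O(e^{\varepsilon|\re z|-|\re z-x|-c\lambda})$ for all small $\varepsilon>0$, with some $c>0$. So
$f_T\in\widetilde{\A}^E(\Omega)$. The function $f_T$ is linear in $T$, and its value at a point does not
depend on the choice of $\Omega$. Integrating first in $x$, we get
\begin{equation}\label{eq:fTw}
f_T(y)=\int\langle T,w_\xi(y-\cdot)\rangle\dd\xi,\qquad y\in\Omega\cap\R^d .
\end{equation}

\begin{prop}\label{prop:local}
Let $\Omega\subset\D$ be open.
\begin{enumerate}
\item[a)] If $f\in\widetilde{\A}^E(\Omega)$ and $U\Subset\Omega$ is open, then $[1_Uf]$ is regular over $U$,
with analytic part $f$.
\item[b)] $T\in L(\Ps,E)$ is carried by $K:=\D\setminus\Omega$ if and only if $T$ is regular over $\Omega$ and
$f_T=0$ on $\Omega$.
\end{enumerate}
\end{prop}
\begin{proof}
a) We have $\V[1_Uf](x,\xi)=(a_\xi*1_Uf)(x)$. For $x\in U'\Subset U$ we apply Lemma \ref{lem:decay} b) with
$\sigma=\varepsilon$, where $r$ and $\tau$ do not depend on $\varepsilon$. This gives the regularity.
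The analytic part is $f$ by \eqref{eq:fTw} and Lemma \ref{lem:delta} b).

b) Let $T$ be carried by $K$, and let $U'\Subset\Omega$ be open. Choose an open $U\supset K$ at positive
distance from $U'$. As $T$ is bounded on every $\mathcal{O}_\theta(U)$, estimate \eqref{eq:normfar} shows that
$T$ is regular over $U'$. For real $y\in U'$ and small $\theta$, it also shows that
$\int w_\xi(y-\cdot)\dd\xi$ converges in $\mathcal{O}_\theta(U)$. This function vanishes at real points by
Lemma \ref{lem:delta} a), hence identically. So $f_T(y)=0$ by \eqref{eq:fTw}.

Conversely, let $T$ be regular over $\Omega$ with $f_T=0$. For open $U\supset K$ and
$\varphi\in\mathcal{O}_\eta(U)$ define
\[
T_U(\varphi):=\iint\V T(x,\xi)\,(b_{-\xi}*1_U\varphi)(x)\dd x\dd\xi .
\]
Choose an open $U'$ with $K\subset U'\Subset U$. For $x\in U'$ we use the first line of \eqref{eq:B}.
The set $\D\setminus U'$ is a compact subset of $\Omega$, and there we use \eqref{eq:small} and the second
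line of \eqref{eq:B}. So the integral converges and defines a bounded map $\mathcal{O}_\eta(U)\to E$.

If $K\subset U_1\subset U$ with $U_1$ open, then $U\setminus U_1\Subset\Omega$. By Fubini's theorem and the
estimate for the integrand of \eqref{eq:fT},
\[
T_U(\varphi)-T_{U_1}(\varphi)=\int_{U\setminus U_1}f_T(y)\varphi(y)\dd y=0 .
\]
Thus the $T_U$ define an element of $L(\Ps(K),E)$. Its restriction to $\Ps$ is $T_\D=\Sy\V T=T$.
\end{proof}

We say that $T$ \emph{vanishes on} $\Omega$ if it is carried by $\D\setminus\Omega$. By
Proposition \ref{prop:local} b) this is a local property. Hence $T$ has a smallest carrier $\supp T$, and
\[
L(\Ps(K),E)=\{T\in L(\Ps,E):\supp T\subset K\},\qquad\WF(T)\subset\supp T\times\Sp .
\]
For $d=1$ and sequentially complete $E$, the existence of the support is shown in \cite[Section 3]{Kr}.

\begin{defn}
The sheaf $\mathcal{R}^E$ of \emph{$E$-valued Fourier hyperfunctions} is the sheaf on $\D$ associated with the
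presheaf
\[
\Omega\mapsto L(\Ps,E)/L(\Ps(\D\setminus\Omega),E).
\]
Its restriction $\mathcal{B}^E$ to $\R^d$ is the sheaf of \emph{$E$-valued hyperfunctions}.
\end{defn}

So a section is given by an open cover $(U_j)$ and functionals $T_j\in L(\Ps,E)$ such that $T_i-T_j$ vanishes
on $U_i\cap U_j$. Passing to the associated sheaf might create new sections over compact sets.
Our main theorem says that it does not.

\begin{thm}\label{thm:soft}
Let $E$ be locally complete and $d\geq1$.
\begin{enumerate}
\item[a)] Every section of $\mathcal{R}^E$ defined near a compact set $K\subset\D$ coincides near $K$ with an
element of $L(\Ps,E)$. In particular, $\mathcal{R}^E$ is soft.
\item[b)] $\mathcal{R}^E(\D)=L(\Ps,E)$, and the Fourier transformation is an automorphism of this space.
The sections with support in a compact set $K$ are the elements of $L(\Ps(K),E)$.
\item[c)] Let $\mathcal{F}$ be a soft sheaf on $\D$ with an isomorphism $\mathcal{F}(\D)\to L(\Ps,E)$ which
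maps the sections with support in $K$ onto $L(\Ps(K),E)$ for every compact $K$. Then
$\mathcal{F}\cong\mathcal{R}^E$. In the same way, the spaces $L(\A(K),E)$ determine the soft sheaf
$\mathcal{B}^E$ on $\R^d$.
\end{enumerate}
\end{thm}
\begin{proof}
a) Let the section be given by $T_1,\dots,T_n$ on open sets $U_1,\dots,U_n$ which cover $K$. Choose open sets
with $K\subset U\Subset U'\Subset\bigcup_jU_j$, and a partition of $U'$ into Borel sets $M_j\Subset U_j$. Put
\[
F(x,\xi):=\sum_{j=1}^n1_{M_j}(x)\,\V T_j(x,\xi),\qquad T':=\Sy F .
\]

We claim that $T'-T_i$ is regular over $U'\cap U_i$. For $x\in U'$ we have
\[
F-\V T_i=\sum_j1_{M_j}\V(T_j-T_i).
\]
Let $x_0\in U'\cap U_i$. If $x_0\notin\overline{M_j}$, the $j$th term is zero for $x$ near $x_0$. Otherwise
$x_0\in U_i\cap U_j$, where $T_j-T_i$ vanishes, so the $j$th term is small at every point of
$\{x_0\}\times\Sp$. Since $T'-T_i=\Sy(F-\V T_i)$, the claim follows from Theorem \ref{thm:fbi} b).

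Let $f_i\in\widetilde{\A}^E(U'\cap U_i)$ be the analytic part of $T'-T_i$. On $U'\cap U_i\cap U_j$ the
difference $f_i-f_j$ is the analytic part of $T_j-T_i$, which is zero. Hence the $f_i$ define one function
$f\in\widetilde{\A}^E(U')$. Set
\[
T:=T'-[1_Uf]\in L(\Ps,E).
\]
By Proposition \ref{prop:local} a), $T-T_i$ is regular over $U\cap U_i$, with analytic part $f_i-f=0$.
By Proposition \ref{prop:local} b) it vanishes there. So $T$ represents the given section on $U$.

b) The map $L(\Ps,E)\to\mathcal{R}^E(\D)$ is onto by a) with $K=\D$. It preserves supports, because vanishing
is a local property. In particular, it is injective. The Fourier transformation acts by transposition.

c) This follows from a), b), \eqref{eq:softdec} and Proposition \ref{prop:unique}.
\end{proof}

By part c), $\mathcal{R}^E$ is Kawai's sheaf if $E=\C$, and Junker's sheaf if $E$ is a Fr\'echet space.
It is the sheaf of \cite[Theorem 5.9]{Kr} if $d=1$ and $E$ is sequentially complete and strictly admissible.
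Likewise $\mathcal{B}^E$ is the sheaf of \cite[Theorem 6.9]{DL} whenever that theorem applies.

The theorem cannot be reduced to Banach-valued hyperfunctions, since a functional need not take its values in
any $E_B$. An example is the identity of $\Ps$, and for it we obtain linear partitions of unity.

\begin{cor}\label{cor:partition}
Let $K_1,\dots,K_n\subset\D$ be compact.
\begin{enumerate}
\item[a)] If their interiors cover a compact set $K$, then $L(\Ps(K),E)\subset\sum_jL(\Ps(K_j),E)$.
\item[b)] If their interiors cover $\D$, there are continuous linear maps $\Theta_j\colon\Ps(K_j)\to\Ps$ with
$\sum_j\Theta_j\varphi=\varphi$ for all $\varphi\in\Ps$.
\end{enumerate}
\end{cor}
\begin{proof}
Part a) is \eqref{eq:softdec}. Part b) is a) for $E=\Ps$, $K=\D$ and $T=\id$.
\end{proof}

Ito \cite[Problem A]{Ito2} asked whether a functional carried by $K_1\cup K_2$ splits into functionals carried
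by $K_1$ and $K_2$. By part a) this is true for every $E$ if the two sets are slightly enlarged. For linear
decompositions on intervals, compare \cite{L11}.

\section{Microfunctions and boundary values}\label{sect:micro}

The sheaf $\mathcal{C}^E$ of \emph{$E$-valued microfunctions} is the sheaf on $\D\times\Sp$ associated with
\[
W\mapsto L(\Ps,E)/\{T:\WF(T)\cap W=\varnothing\}.
\]
Let $\pi\colon\D\times\Sp\to\D$ be the projection. Since $\WF(T)\subset\supp T\times\Sp$, there is a natural
map $\mathcal{R}^E\to\pi_*\mathcal{C}^E$. The support of the image of a section $u$ is denoted by $\WF(u)$.
For $E=\C$ and over $\R^d$, this is the FBI description of the analytic wave front set,
see \cite{Sj} and \cite[Section 9.6]{H1}.

For a Borel set $Z\subset\D\times\Sp$ let $\Pi_ZT:=\Sy(1_{\widehat Z}\V T)$. The operator $\Pi_Z$ is finitely
additive in $Z$. By Theorem \ref{thm:fbi},
\begin{equation}\label{eq:Pi}
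\Pi_{\D\times\Sp}=\id,\qquad\WF(\Pi_ZT)\subset\WF(T)\cap\overline Z .
\end{equation}
So $\Pi_Z$ induces an endomorphism of the sheaf $\mathcal{C}^E$. It is zero outside $\overline Z$ and the
identity in the interior of $Z$.

\begin{thm}\label{thm:micro}
Let $E$ be locally complete.
\begin{enumerate}
\item[a)] $\mathcal{C}^E$ is fine and supple. Moreover, if $T\in L(\Ps,E)$ and $\WF(T)\subset Z_1\cup Z_2$ with
$Z_1,Z_2$ closed, then $T=T_1+T_2$ with $\WF(T_j)\subset Z_j$.
\item[b)] The sequence of sheaves
$0\to\widetilde{\A}^E\to\mathcal{R}^E\to\pi_*\mathcal{C}^E\to0$ is exact.
\end{enumerate}
\end{thm}
\begin{proof}
a) Every open cover of $\D\times\Sp$ admits a finite Borel partition whose closures refine it.
The corresponding $\Pi_Z$ form a partition of the identity, so $\mathcal{C}^E$ is fine.

Let $u$ be a section over $W$ with support in $Z_1\cup Z_2$, where $Z_1,Z_2$ are closed in $W$. We may assume
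that both are non-empty. Using a metric on $\D\times\Sp$, put
\[
Z:=\{q\in\D\times\Sp:\dist(q,Z_1)\leq\dist(q,Z_2)\}.
\]
The points of $Z_2\setminus Z_1$ lie outside $\overline Z$, and those of $Z_1\setminus Z_2$ lie in the interior
of $Z$. Hence $\Pi_Zu$ has support in $Z_1$, and $u-\Pi_Zu$ has support in $Z_2$. By \eqref{eq:Pi} the same
argument applies to $T$.

b) The first map sends $f$ to the section given on each $U\Subset\Omega$ by $[1_Uf]$. By
Proposition \ref{prop:local} it is well defined and injective, and its image consists of the sections with
empty wave front set.

Let $u$ be a section of $\mathcal{C}^E$ near $\{x_0\}\times\Sp$, given by $T_j$ on finitely many open sets
$W_j$. Partition a compact neighbourhood $N$ of $\{x_0\}\times\Sp$ into Borel sets $Z_j$ with
$\overline{Z_j}\subset W_j$. In the interior of $N$ the functional $\sum_j\Pi_{Z_j}T_j$ represents
$\sum_j\Pi_{Z_j}u=u$. So the last map is onto on stalks.
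\end{proof}

For $E=\C$ the microfunctions are even flabby by Kashiwara's theorem \cite{SKK}. Suppleness for microfunctions
defined by distributions is proved in \cite{BS}. Part a) shows that the decomposition in Ito's problem is
always possible for singularities, even if the two sets only touch.

\begin{rem}\label{rem:sharp}
Let $E=\C^{(\N)}$ be the locally convex direct sum, with basis $(e_j)$ and coordinate functionals $(e_j')$.
Its bounded sets span finite-dimensional subspaces. So for $T\in L(\Ps,E)$ the function $\V T$ takes values in
a finite-dimensional subspace, and so does $T=\Sy\V T$. Thus $e_j'\circ T=0$ for large $j$.

Let $y_j\to0$ be distinct non-zero points. The section $\sum_j\delta_{y_j}e_j$ over $\R^d\setminus\{0\}$ has no
extension to $\R^d$. As $\WF(\delta_y)=\{y\}\times\Sp$, the corresponding microfunction has no extension
either. So none of the sheaves $\mathcal{R}^E$, $\mathcal{B}^E$, $\mathcal{C}^E$ is flabby.
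\end{rem}

Let $\Gamma\subset\R^d$ be a non-empty open convex cone, and
$\Gamma^\circ:=\{\omega\in\Sp:\omega\cdot y\geq0\text{ for all }y\in\Gamma\}$. Put
$\Gamma(\eta):=\{y\in\Gamma:|y|<\eta\}$. Consider holomorphic functions $f\colon\R^d+i\Gamma(\eta)\to E$ with
$f=O(e^{\varepsilon|\re z|})$ on $\R^d+iY$ for all $\varepsilon>0$ and all compact $Y\subset\Gamma(\eta)$.
Let $\widetilde{\mathcal{O}}_\Gamma(E)$ be the space of their germs as $\eta\to0$. The
\emph{boundary value} $\operatorname{bv}f\in L(\Ps,E)$ is defined by
\[
\langle\operatorname{bv}f,\varphi\rangle:=\int f(s+iy)\varphi(s+iy)\dd s,\qquad y\in\Gamma\text{ small}.
\]
By Cauchy's theorem it does not depend on $y$.

\begin{thm}\label{thm:bv}
Let $E$ be locally complete.
\begin{enumerate}
\item[a)] $\operatorname{bv}$ is injective on $\widetilde{\mathcal{O}}_\Gamma(E)$, and
$\WF(\operatorname{bv}f)\subset\D\times\Gamma^\circ$.
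\item[b)] Let $\WF(T)\subset\D\times M$ with $M\subset\Sp$ compact, and let $\omega\cdot y\geq c|y|$ for all
$\omega\in M$, $y\in\Gamma$ and some $c>0$. Then $T=\operatorname{bv}f$ for some
$f\in\widetilde{\mathcal{O}}_\Gamma(E)$. Every element of $L(\Ps,E)$ is a finite sum of boundary values.
\item[c)] Let $f_j\in\widetilde{\mathcal{O}}_{\Gamma_j}(E)$, $1\leq j\leq n$, with
$\sum_j\operatorname{bv}f_j=0$. Let $\Gamma_j'$ be non-empty open convex cones with
$\overline{\Gamma_j'}\setminus\{0\}\subset\Gamma_j$. Then there are
$f_{jk}=-f_{kj}\in\widetilde{\mathcal{O}}_{\Gamma_j'+\Gamma_k'}(E)$ with $f_j=\sum_kf_{jk}$ in
$\widetilde{\mathcal{O}}_{\Gamma_j'}(E)$.
\end{enumerate}
\end{thm}
\begin{proof}
a) We have $\langle\operatorname{bv}f,w_\xi(s+iy-\cdot)\rangle=(w_\xi*f(\cdot+iy))(s)$. By
Lemma \ref{lem:delta} b) its integral over $\xi$ is $f(s+iy)$, which proves the injectivity. By \eqref{eq:k},
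for every fixed small $y\in\Gamma$ and all $\varepsilon>0$,
\[
\V(\operatorname{bv}f)=O(\lambda^{d/2}e^{\varepsilon|x|+\xi\cdot y+2\lambda|y|^2}).
\]
If $\omega\notin\Gamma^\circ$, we choose $y$ with $\omega\cdot y+2|y|^2<0$. This gives \eqref{eq:small} near
$\D\times\{\omega\}$.

b) Define $f(z)$ by the integral in \eqref{eq:fT}, for $z=s+iy$ with $y\in\Gamma(\eta)$. If $\xi/|\xi|$ has
distance at most $c/2$ from $M$, then $\xi\cdot y\geq c|\xi||y|/2$. For $\eta\leq c/8$ estimate \eqref{eq:k}
then gives
\[
|b_\xi(z-x)|\leq C\lambda^{d/2}e^{-c\lambda|y|/4-2|s-x|}.
\]
For the other $\xi$ we use \eqref{eq:small} and \eqref{eq:near}. Hence $f\in\widetilde{\mathcal{O}}_\Gamma(E)$
if $\eta$ is small. The theorems of Fubini and Cauchy give $\operatorname{bv}f=\Sy\V T=T$.

For the last statement write $T=\sum_j\Pi_{\D\times M_j}T$, with a finite partition of $\Sp$ into Borel sets
$M_j$ of small diameter.

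c) Let $T_j:=\operatorname{bv}f_j$ and $Z_j:=\D\times\Gamma_j^\circ$. Then
$\WF(T_n)\subset\bigcup_{k<n}(Z_n\cap Z_k)$. By Theorem \ref{thm:micro} a), $T_n=\sum_{k<n}T_{nk}$ with
$\WF(T_{nk})\subset Z_n\cap Z_k$. The functionals $T_k+T_{nk}$, $k<n$, have sum zero and wave front sets in
$Z_k$. By induction on $n$ we obtain $T_{jk}=-T_{kj}$ with
\[
T_j=\sum_kT_{jk},\qquad\WF(T_{jk})\subset Z_j\cap Z_k .
\]
There is $c>0$ with $\omega\cdot y\geq c|y|$ for all $j$, $\omega\in\Gamma_j^\circ$ and $y\in\Gamma_j'$.
The same inequality then holds for $\omega\in\Gamma_j^\circ\cap\Gamma_k^\circ$ and $y\in\Gamma_j'+\Gamma_k'$.
So $T_{jk}=\operatorname{bv}f_{jk}$ by b), and we conclude with the injectivity in a).
\end{proof}

Part c) is the edge of the wedge theorem in Martineau's form, see \cite{Kan} for $E=\C$. For $d=1$, boundary
value representations of $L(\Ps,E)$ are given in \cite[Section 3]{Kr}.

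A differential operator $P$ with real analytic coefficients on $\Omega\subset\R^d$ acts on $L(\A(K),E)$ by
transposition, for every compact $K\subset\Omega$. So it does not enlarge supports, and it acts on
$\mathcal{B}^E$ over $\Omega$.

Regularity cannot be tested on the scalar hyperfunctions $e'\circ u$ one at a time. For instance,
$u=((x+i/n)^{-1})_{n\in\N}$ with values in $\C^\N$ has real analytic components, but it is not regular near $0$.
Nevertheless, scalar regularity theorems carry over.

\begin{thm}\label{thm:transfer}
Let $P_1,\dots,P_n$ be differential operators with real analytic coefficients near a compact set
$K\subset\R^d$. Let $W_1,\dots,W_n\subset\R^d\times\Sp$ be open and $p\in\R^d\times\Sp$. Suppose that
\[
\WF(P_jT)\cap W_j=\varnothing\ \text{ for all }j\quad\Longrightarrow\quad p\notin\WF(T)
\]
holds for all $T\in\A(K)'$. Then it holds for all $T\in L(\A(K),E)$ and every locally complete $E$.
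\end{thm}
\begin{proof}
Let $T\in L(\A(K),E)$ satisfy the hypothesis. Choose compact sets $N_{jl}\subset W_j$, $l\in\N$, whose
interiors cover $W_j$. There are $\delta_{jl}>0$ with $\V P_jT=O(e^{-\delta_{jl}|\xi|})$ on $\widehat{N_{jl}}$.
Let $X$ be the space of all $t\in\A(K)'$ for which the seminorms
\[
\sup_{(x,\xi)\in\widehat{N_{jl}}}e^{\delta_{jl}|\xi|}\,|\V P_jt(x,\xi)|
\]
are finite. With these seminorms and those of the Fr\'echet space $\A(K)'_b$, it is a Fr\'echet space.
It contains $e'\circ T$ for every $e'\in E'$.

Let $(N_m)$ be a decreasing basis of relatively compact neighbourhoods of $p$. By assumption, $X$ is the union
of the closed absolutely convex sets
\[
X_m:=\{t\in X:|\V t|\leq me^{-|\xi|/m}\text{ on }\widehat{N_m}\}.
\]
By Baire's theorem some $X_m$ is absorbing. For this $m$, the function $e^{|\xi|/m}\V T$ is weakly bounded on
$\widehat{N_m}$, hence bounded. So $p\notin\WF(T)$.
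\end{proof}

By Theorem \ref{thm:soft} and \eqref{eq:softdec}, a section $u\in\mathcal{B}^E(\Omega)$ agrees near any compact
set with a functional of compact support in $\Omega$. So Sato's theorem \cite[Theorem 9.5.1]{H1} gives
\[
\WF(u)\subset\WF(Pu)\cup\operatorname{Char}P
\]
for every $E$. Similarly, if $P$ is of real principal type, then $\WF(u)\setminus\WF(Pu)$ is invariant under the
bicharacteristic flow in the complement of $\WF(Pu)$, by the scalar theorem in \cite{SKK,Sj}.

\section{Local cohomology}\label{sect:coh}

Let $\mathcal{O}^E$ be the sheaf of $E$-valued holomorphic functions on $\C^d$. Sato's definition leads to the
local cohomology sheaves $\mathscr{H}^p:=\mathscr{H}^p_{\R^d}(\mathcal{O}^E)$. For locally closed
$Z\subset\R^d$ we write $H^p_Z$ for the local cohomology groups of $\mathcal{O}^E$ with support in $Z$.

A compact set $K\subset\R^d$ is polynomially convex. So it has a basis of bounded pseudoconvex open
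neighbourhoods $Y_n$ with $\overline{Y_{n+1}}\subset Y_n$. Let $X_n$ be the Bergman space of $Y_n$.
Then $\A(K)$ is the inductive limit of the $X_n$. We recall that $\Proj$ and $\Proj^1$ are additive functors on
countable projective spectra, that they take isomorphic values on equivalent spectra, and that $\Proj^1$
vanishes on constant spectra.

\begin{lem}\label{lem:HK}
Let $K\subset\R^d$ be compact. Then $H^p_K=0$ for $p\neq d,d+1$, and naturally in $K$
\[
H^d_K\cong L(\A(K),E),\qquad H^{d+1}_K\cong\Proj^1_nL(X_n,E).
\]
\end{lem}
\begin{proof}
For open $Y\subset\C^d$ let $\mathcal{F}^q(Y):=L(\mathcal{D}^{d,d-q}(Y),E)$ be the space of $E$-valued currents
of type $(0,q)$. These spaces form fine sheaves, and $(\mathcal{F}^\bullet,\db)$ resolves $\mathcal{O}^E$.
Indeed, if $u\in\mathcal{F}^0$ is closed, then it locally equals its convolution with a radial test function of
integral $1$, so it is a weakly holomorphic function. In positive degrees Grothendieck's proof of the Dolbeault
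lemma applies. It uses only cut-off functions and convolution with the Cauchy kernel in one variable, and these
act on $\mathcal{F}^q$ by transposition.

So $H^\bullet_K$ is computed by the shifted mapping cone of
$\mathcal{F}^\bullet(\C^d)\to\mathcal{F}^\bullet(\C^d\setminus K)$. This cone is the projective limit of the
cones of the restrictions to the closed sets $\C^d\setminus Y_n$. By softness these restrictions and the linking
maps are onto. Thus the $n$th cone is quasi-isomorphic to the kernel
$C_n^\bullet:=\Gamma_c(Y_n,\mathcal{F}^\bullet)$, and \cite[Theorem 3.5.8]{Wei} gives natural exact sequences
\begin{equation}\label{eq:milnor}
0\to\Proj^1_nH^{p-1}(C_n)\to H^p_K\to\Proj_nH^p(C_n)\to0 .
\end{equation}

By H\"ormander's $L^2$-estimates, the $\db$-Neumann operator $N$ of $Y_n$ exists and is bounded on
$(d,q)$-forms for $q\geq1$, see \cite[Section 4.4]{CS}. The operator $h:=\db^*N$ is bounded and satisfies
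\[
\db h+h\db=\id-B
\]
on the domain of $\db$. Here $B$ is the Bergman projection for $q=0$, and $B=0$ for $q\geq1$. By interior elliptic
regularity and the closed graph theorem, $h$ and $B$ map smooth forms on $Y_{n-1}$ continuously to smooth forms
on $Y_n$.

For $u\in C_n^\bullet$ the currents $u\circ h$ and $u\circ B$ have support in $\overline{Y_n}\subset Y_{n-1}$.
So the inclusion $C_n^\bullet\to C_{n-1}^\bullet$ is homotopic to $u\mapsto u\circ B$, and it induces zero on
$H^p$ for $p\neq d$. In degree $d$ we have the maps
\[
H^d(C_n)\to L(X_n,E)\to H^d(C_{n-1}),
\]
given by restriction to holomorphic $d$-forms and by $T\mapsto T\circ B$. Their composites in either order are
the linking maps. So the spectra $(H^d(C_n))_n$ and $(L(X_n,E))_n$ are equivalent. The equivalence is natural
in $K$, as it is given by restriction. The lemma now follows from \eqref{eq:milnor}.
\end{proof}

\begin{thm}\label{thm:sato}
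Let $E$ be locally complete. Then $\mathscr{H}^p=0$ for $p\neq d,d+1$, and $\mathscr{H}^d\cong\mathcal{B}^E$.
In particular, $\mathscr{H}^d$ is soft.
\end{thm}
\begin{proof}
For a bounded open set $\Omega\subset\R^d$ we have the exact sequence
\[
\cdots\to H^p_{\partial\Omega}\to H^p_{\overline\Omega}\to H^p_\Omega\to H^{p+1}_{\partial\Omega}
\to H^{p+1}_{\overline\Omega}\to\cdots .
\]
The map $H^d_{\partial\Omega}\to H^d_{\overline\Omega}$ is injective by Lemma \ref{lem:HK} and
Theorem \ref{thm:fbi} a). Hence $H^p_\Omega=0$ for $p\neq d,d+1$, which proves the first statement.
As $\mathscr{H}^d$ is the lowest non-vanishing sheaf, its sections over $\Omega$ are $H^d_\Omega$. For the same
reason its sections with support in a compact set $K$ are $H^d_K=L(\A(K),E)$. By Proposition \ref{prop:unique}
it remains to show that every germ of $\mathscr{H}^d$ is the germ of a compactly supported section.

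After a translation we consider a germ at $0$. It is represented by some $u\in H^d_\Omega$ with
$\Omega=\{|x|<3\rho\}$ and $\rho\leq1$. Put
\[
L:=\{\rho\leq|x|\leq5\rho\},\qquad M:=\{2\rho\leq|x|\leq4\rho\}.
\]
Let $\gamma\in H^{d+1}_{\partial\Omega}$ be the image of $u$. It is mapped to zero in
$H^{d+1}_{\overline\Omega}$. We use the exact sequence of the pair $L\subset\{|x|\leq5\rho\}$ and its
naturality. They show that the restriction of $u$ to $\{|x|<\rho\}$ extends to a section with support in
$\{|x|\leq5\rho\}$, provided that $\gamma$ is mapped to zero in $H^{d+1}_L$. So it suffices to prove that
$H^{d+1}_{\partial\Omega}\to H^{d+1}_L$ factors through $H^{d+1}_{\overline\Omega}$.

For $\varphi\in\A(L)$ define
\begin{align*}
\Theta\varphi(z)&:=\iint_{x\in M}a_\xi(x-z)\,(b_{-\xi}*1_L\varphi)(x)\dd x\dd\xi,\\
R\varphi(z)&:=\iint_{x\notin M}a_\xi(x-z)\,(b_{-\xi}*1_L\varphi)(x)\dd x\dd\xi .
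\end{align*}
By Lemma \ref{lem:decay} b) and \eqref{eq:normnear}, $\Theta$ maps each step of $\A(L)$ continuously into a step
of $\Ps$, hence into a step of $\A(\overline\Omega)$. By Lemma \ref{lem:decay} a) and \eqref{eq:far}, $R\varphi$ is
holomorphic and bounded by $C\sup_L|\varphi|$ on a complex neighbourhood of $\partial\Omega$ which does
\emph{not} depend on $\varphi$. So $R$ maps all steps of $\A(L)$ continuously into one Banach step $X$ of
$\A(\partial\Omega)$. By Lemma \ref{lem:delta}, $\varphi=\Theta\varphi+R\varphi$ near $\partial\Omega$.

Thus, as a morphism of inductive spectra, the restriction $\A(L)\to\A(\partial\Omega)$ is the sum of two
morphisms. The first factors through the restriction $\A(\overline\Omega)\to\A(\partial\Omega)$, and the second
through the constant spectrum $X$. We apply $\Proj^1L(\cdot,E)$. The second morphism then becomes zero, and
Lemma \ref{lem:HK} gives the required factorisation.
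\end{proof}

For Fr\'echet spaces the cohomological theory is due to Ion and Kawai \cite{IK}. Under solvability assumptions on
$E$, cohomological descriptions are given in \cite{DL}.

For $d=1$ the theorem concerns the presheaf $\mathcal{O}(U\setminus\R,E)/\mathcal{O}(U,E)$ of boundary values.
It says that for every $E$, the boundary value of an arbitrary $E$-valued holomorphic function agrees near each
compact set with an $E$-valued analytic functional.

\section{Differential equations}\label{sect:pde}

Let $P(D)\neq0$ have constant coefficients, and let $\Omega\subset\R^d$ be open. If $E$ is a space of functions
or distributions, the equation $P(D)v=u$ in $\mathcal{B}^E(\Omega)$ asks for solutions which depend on a
parameter in the same way as the data.

For $T\in L(\A(K_1),E)$ and $t\in\A(K_2)'$ we define $T*t\in L(\A(K_1+K_2),E)$ by
\[
\langle T*t,\varphi\rangle:=\bigl\langle T,x\mapsto\langle t,\varphi(x+\cdot)\rangle\bigr\rangle .
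\]
It satisfies $P(D)(T*t)=T*P(D)t$.

\begin{thm}\label{thm:pde}
\begin{enumerate}
\item[a)] For every locally complete $E$, every $u\in\mathcal{B}^E(\Omega)$ and every compact $K'\subset\Omega$
there is $v\in\mathcal{B}^E(\Omega)$ with $P(D)v=u$ near $K'$.
\item[b)] The following assertions are equivalent.
\begin{enumerate}
\item[(i)] $P(D)$ is surjective on $\mathcal{B}^E(\Omega)$ for every locally complete $E$.
\item[(ii)] $P(D)$ is surjective on $\mathcal{B}^E(\Omega)$ for $E=\C^{(\N)}$.
\item[(iii)] For every compact $K\subset\Omega$ there is a compact $L(K)\subset\Omega$ such that for each
$y\in\Omega\setminus L(K)$ there is $g\in\mathcal{B}^{\C}(\Omega)$ with
\begin{equation}\label{eq:hole}
P(D)g=\delta_y,\qquad K\cap\supp g=\varnothing .
\end{equation}
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
We begin with a claim. Let $K\subset K'\subset\Omega$ be compact and $u\in\mathcal{B}^E(\Omega)$. Suppose that
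\eqref{eq:hole} is solvable for every $y\in K'\cap\supp u$. Then there is $v$ with compact support in
$\Omega\setminus K$ and $P(D)v=u$ near $K'$.

To prove it, choose for each such $y$ a functional $t_y$ with compact support in $\Omega$ which equals a
solution $g$ of \eqref{eq:hole} near $K'$. Then $\supp t_y\subset\Omega\setminus K$, and the support of
$r_y:=P(D)t_y-\delta_y$ does not meet $K'$. Choose an open ball $U_y$ around $y$ so small that
\[
\supp t_y+(U_y-y)\subset\Omega\setminus K,\qquad K'\cap\bigl(\supp r_y+(U_y-y)\bigr)=\varnothing .
\]
Finitely many balls $U_{y_i}$ cover $K'\cap\supp u$. By Theorem \ref{thm:soft} and \eqref{eq:softdec} there are
$T_i$ with compact support in $U_{y_i}$ such that $u=\sum_iT_i$ near $K'$. Put
$v:=\sum_iT_i*t_{y_i}*\delta_{-y_i}$. Its support lies in $\Omega\setminus K$, and
\[
P(D)v=\sum_iT_i+\sum_iT_i*r_{y_i}*\delta_{-y_i}.
\]
The last sum vanishes near $K'$, so the claim is proved.

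a) This is the claim for $K=\varnothing$, since $P(D)$ has a fundamental solution.

b) (iii)$\Rightarrow$(i): We may take $L(\varnothing)=\varnothing$. Choose compact sets $K_n\subset\Omega$ whose
interiors exhaust $\Omega$, with $K_0=K_1=\varnothing$ and $K_{n+1}\supset K_n\cup L(K_n)$. Let $u_0:=u$, and
suppose that $u_n$ vanishes near $K_{n+1}$. The claim for $K=K_n$ and $K'=K_{n+2}$ gives $v_n$ vanishing near
$K_n$ such that $u_{n+1}:=u_n-P(D)v_n$ vanishes near $K_{n+2}$. The series $v:=\sum_nv_n$ is locally finite,
and $P(D)v=u$.

(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii): Suppose that (iii) fails for $K$. Then there is a sequence $(y_j)$ leaving every compact
subset of $\Omega$ such that \eqref{eq:hole} is not solvable for any $y_j$. Let $v$ solve
$P(D)v=\sum_j\delta_{y_j}e_j$. By Theorem \ref{thm:soft} a), $v$ is given near $K$ by one functional $T$.
By Remark \ref{rem:sharp}, $e_j'\circ T=0$ for large $j$. Then $g:=e_j'\circ v$ solves \eqref{eq:hole} for
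$y_j$, a contradiction.
\end{proof}

Condition (iii) and the scheme of the proof are modelled on the solution by Meise, Taylor and Vogt \cite{MTV} of
Schwartz's problem on continuous linear right inverses for smooth functions and distributions.
Theorem \ref{thm:soft} takes the place of their cut-off functions. Right inverses on the space of global scalar
Fourier hyperfunctions were characterised by Langenbruch \cite{L07}.

\begin{cor}\label{cor:hyp}
If the principal part of $P$ is hyperbolic with respect to some direction $\vartheta$, then $P(D)$ is surjective
on $\mathcal{B}^E(\R^d)$ for every locally complete $E$, whatever the lower order terms are.
\end{cor}
\begin{proof}
There is a closed convex cone $G$ with $x\cdot\vartheta>0$ on $G\setminus\{0\}$ such that $P(D)$ has
hyperfunction fundamental solutions with supports in $G$ and in $-G$, see \cite{BoS,Kawai}. For compact $K$ the
sets
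\[
\{y\in K-G:y\cdot\vartheta\geq0\}\qquad\text{and}\qquad\{y\in K+G:y\cdot\vartheta\leq0\}
\]
are compact. For $y$ outside their union, $y+G$ or $y-G$ does not meet $K$. So (iii) holds.
\end{proof}

The corollary applies to the heat operator $\partial_t-\partial_x^2$ on $\R^2$, with the direction of $x$.
The analogous statement for distributions is false. Indeed, this operator is hypoelliptic, so it has no
continuous linear right inverse on $\mathcal{D}'(\R^2)$ by \cite{MTV}. Hence it is not surjective on
$L(\mathcal{D}(\R^2),E)$ for $E=\mathcal{D}(\R^2)$, since the transpose of a preimage of the identity would be
such a right inverse.

We end with two questions which we have not settled.

\begin{prob}
\begin{enumerate}
\item[(i)] Does condition (iii) of Theorem \ref{thm:pde} depend only on the principal part of $P$, at least for
convex $\Omega$?
\item[(ii)] For which closed sets $Z\subset\R^d$ is the sheaf of sections of $\mathcal{B}^E$ with support in $Z$
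soft for all $E$?
\end{enumerate}
\end{prob}

\begin{thebibliography}{99}

\bibitem{BS} G.~Bengel and P.~Schapira, D\'ecomposition microlocale analytique des distributions,
\emph{Ann. Inst. Fourier} 29 (1979), no.~3, 101--124.

\bibitem{BoS} J.-M.~Bony and P.~Schapira, Solutions hyperfonctions du probl\`eme de Cauchy,
in: Lecture Notes in Math. 287, Springer, 1973, 82--98.

\bibitem{BI} J.~Bros and D.~Iagolnitzer, Support essentiel et structure analytique des distributions,
\emph{S\'eminaire Goulaouic--Lions--Schwartz} 1974--75, exp.~18.

\bibitem{CS} S.-C.~Chen and M.-C.~Shaw, \emph{Partial differential equations in several complex variables},
AMS/IP, 2001.

\bibitem{DL} P.~Doma\'nski and M.~Langenbruch, Vector valued hyperfunctions and boundary values of vector valued
harmonic and holomorphic functions, \emph{Publ. RIMS} 44 (2008), 1097--1142.

\bibitem{God} R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

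\bibitem{H1} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed.,
Springer, 1990.

\bibitem{IK} P.D.F.~Ion and T.~Kawai, Theory of vector-valued hyperfunctions, \emph{Publ. RIMS} 11 (1975), 1--19.

\bibitem{Ito1} Y.~Ito, Sato hyperfunctions valued in a locally convex space,
\emph{J. Math. Univ. Tokushima} 32 (1998), 27--41.

\bibitem{Ito2} Y.~Ito, Theory of general Fourier hyperfunctions, \emph{J. Math. Univ. Tokushima} 36 (2002), 7--34.

\bibitem{IN} Y.~Ito and S.~Nagamachi, Theory of $H$-valued Fourier hyperfunctions,
\emph{Proc. Japan Acad.} 51 (1975), 558--561.

\bibitem{J} K.~Junker, \emph{Vektorwertige Fourierhyperfunktionen und ein Satz vom Bochner-Schwartz-Typ},
PhD thesis, D\"usseldorf, 1979.

\bibitem{Kan} A.~Kaneko, \emph{Introduction to hyperfunctions}, Kluwer, 1988.

\bibitem{Kat} K.~Kataoka, Micro-local theory of boundary value problems I,
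\emph{J. Fac. Sci. Univ. Tokyo Sect. IA} 27 (1980), 355--399.

\bibitem{Kawai} T.~Kawai, On the theory of Fourier hyperfunctions and its applications to partial differential
equations with constant coefficients, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA} 17 (1970), 467--517.

\bibitem{Kr} K.~Kruse, Vector-valued Fourier hyperfunctions and boundary values, arXiv:1912.03659.

\bibitem{Kr2} K.~Kruse, Vector-valued holomorphic functions in several variables,
\emph{Funct. Approx. Comment. Math.} 63 (2020), 247--275.

\bibitem{L07} M.~Langenbruch, Right inverses for partial differential operators on Fourier hyperfunctions,
\emph{Studia Math.} 183 (2007), 273--299.

\bibitem{L11} M.~Langenbruch, Continuous linear decomposition of analytic functions,
\emph{Bull. Belg. Math. Soc. Simon Stevin} 18 (2011), 543--555.

\bibitem{MTV} R.~Meise, B.A.~Taylor and D.~Vogt, Characterization of the linear partial differential operators
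with constant coefficients that admit a continuous linear right inverse,
\emph{Ann. Inst. Fourier} 40 (1990), 619--655.

\bibitem{Ok} Y.~Okada, Massera criterion for linear functional equations in a framework of hyperfunctions,
\emph{J. Math. Sci. Univ. Tokyo} 15 (2008), 15--51.

\bibitem{Sato} M.~Sato, Theory of hyperfunctions I, II, \emph{J. Fac. Sci. Univ. Tokyo Sect. I} 8 (1959/60),
139--193 and 387--437.

\bibitem{SKK} M.~Sato, T.~Kawai and M.~Kashiwara, Microfunctions and pseudo-differential equations,
in: Lecture Notes in Math. 287, Springer, 1973, 265--529.

\bibitem{Sch} L.~Schwartz, Th\'eorie des distributions \`a valeurs vectorielles I,
\emph{Ann. Inst. Fourier} 7 (1957), 1--142.

\bibitem{Sj} J.~Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque 95, 1982.

\bibitem{Wei} C.A.~Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

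\end{thebibliography}

\end{document}
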